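\documentclass{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Hyp}[equation]{Hypothesis}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Rec}[equation]{Recollection}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cT}{\mathscr{T}}
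\newcommand{\Afp}{\cA^{\mathrm{fp}}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\hunit}{\hat{\unit}}
\newcommand{\EB}{E_{\cB}}
\newcommand{\hEB}{\hat{E}_{\cB}}
\newcommand{\SpcT}{\Spc(\cT^c)}
\newcommand{\SpchT}{\Spc^{\mathrm{h}}(\cT^c)}
\newcommand{\SET}[2]{\big\{\,#1\,\big|\,#2\,\big\}}

\begin{document}

\title[A direct proof of the tensor-product formula]{A direct proof of the tensor-product formula\\for homological support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Balmer's theorem on the support of big objects in tensor-triangulated categories. It takes place in the module category and rests on the fact that an injective hull is an essential extension.
\end{abstract}

\subjclass[2020]{18G80; 18E40}
\keywords{Homological spectrum, tensor-product formula, injective hull}

\maketitle
\tableofcontents

\section{Introduction}

\begin{Hyp}
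\label{Hyp:big}
Throughout, $\cT$ is a rigidly-compactly generated tensor-triangulated category~\cite{BF11}, with unit~$\unit$, internal hom~$[-,-]$ and subcategory of compact objects~$\cT^c$.
\end{Hyp}

We reprove the main theorem of~\cite{Bal20b}. The homological spectrum $\SpchT$ and its map $\phi$ to the triangular spectrum~$\SpcT$ are recalled in~\ref{Rec:primes}.

\begin{Thm}[{Balmer \cite[Thm.\,1.2]{Bal20b}}]
\label{Thm:main}
There are subsets $\Supp(X)\subseteq\SpchT$, defined for all objects $X\in\cT$, such that:
\begin{enumerate}[\rm(a)]
\item
If $x$ is compact then $\Supp(x)=\phi^{-1}(\supp(x))$. Thus $\Supp(0)=\varnothing$ and $\Supp(\unit)=\SpchT$.
\smallbreak
\item
$\Supp(\bigsqcup_\lambda X_\lambda)=\bigcup_\lambda\Supp(X_\lambda)$ for all small coproducts in~$\cT$.
\smallbreak
\item
$\Supp(\Sigma X)=\Supp(X)$, and $\Supp(Z)\subseteq\Supp(X)\cup\Supp(Y)$ whenever $X\to Y\to Z\to\Sigma X$ is an exact triangle.
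\smallbreak
\item
$\Supp(X\otimes Y)=\Supp(X)\cap\Supp(Y)$ for all $X,Y\in\cT$.
\end{enumerate}
In terms of the pure-injective objects~$\EB$ of~\cite{BKS19}, these subsets are given by
\begin{equation}
\label{eq:Balmer}
\Supp(X)=\SET{\cB\in\SpchT}{[X,\EB]\neq0}.
\end{equation}
\end{Thm}

This support underlies homological stratification~\cite{BHSZ24} and recent classifications of Bousfield classes~\cite{BCHSZ26}. The substance of the theorem is the tensor-product formula~(d). Later accounts, such as \cite{BW23} and~\cite{BHSZ24}, quote it from~\cite{Bal20b}, whose proof is the only one we know in this generality.

Let us review that proof, with the numbering of~\cite{Bal20b}. One attaches a pure-injective weak ring~$E_{\cC}$ to each localizing $\otimes$-ideal~$\cC$ of the category~$\cA$ of $\cT^c$-modules. A result on flat weak rings in the residue field at~$\cB$ (3.5) and a two-step Gabriel localization show that $E_{\cC}\simeq\EB$ when $\cC$ is proper and contains~$\cB$ (3.7). A study of internal homs in~$\cA$ and in its quotients (2.9, 2.15, 3.10) then produces a unique maximal such~$\cC$ (3.11). Finally, the support is rewritten in terms of the quotient by that ideal (3.13, 4.2) and the formula is proved there (4.5). Remark~4.6 of that paper anticipates that a direct argument would be harder.

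Here is a direct argument. Let $J\subset\hunit$ be the sum of all submodules of the unit of~$\cA$ that lie in~$\cB$, and let $I$ be the injective hull of~$\hunit/J$. The image of any non-zero map $M\to I$ meets~$\hunit/J$. So a localizing $\otimes$-ideal containing $\cB$ and~$M$ contains a submodule of~$\hunit$ strictly larger than~$J$. It then contains a \emph{finitely presented} module outside~$\cB$, and so it contains~$\hunit$ because $\cB$ is maximal. We obtain~(d) by applying this to the ideal of those $M$ such that $M\otimes\hat Y$, even after tensoring with compact objects, has no non-zero map to~$I$.

Sections~\ref{sec:hull} and~\ref{sec:support} prove (a)--(d) along these lines, from the standard facts about~$\cA$ listed in Section~\ref{sec:modules}. They use no quotient category, no internal hom, no weak ring and no pure-injective object. A Gabriel quotient first appears in Section~\ref{sec:compare}, since it is part of the definition of~$\EB$. There we check that $I$ is the module represented by~$\EB$, which gives~\eqref{eq:Balmer}. As by-products, we recover the unique maximal ideal of \cite[Thm.\,3.11]{Bal20b} and, without invoking the Nilpotence Theorem, the result on weak rings \cite[Thm.\,1.8]{Bal20b}. We do not revisit the application to tensor functors in \cite[\S\,5]{Bal20b}.

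The ingredients have precedents. The injective hull of the unit was brought into the subject by Balmer, Krause and Stevenson~\cite[\S\,3]{BKS19}. The support is Balmer's, and so is the use of flat and injective objects to cut out localizing $\otimes$-ideals: compare Lemma~\ref{Lem:CY} with \cite[2.15 and~4.5]{Bal20b}. Lemma~\ref{Lem:B} is an instance of the localization theory of Herzog~\cite{Her97} and Krause~\cite{Kra97}, which we check by hand. Lemma~\ref{Lem:key} is modelled on a classical fact about rings: the hereditary torsion theory cogenerated by the injective hull of a ring is the largest one for which the ring is torsion-free~\cite[Chap.\,VI]{Ste75}. Our contribution is to notice that this argument yields~(d) at once.

\section{Modules and primes}
\label{sec:modules}

This section lists all the background used in the proof of (a)--(d).

\begin{Rec}
\label{Rec:modules}
Let $\cA$ be the category of \emph{modules}, that is, of additive functors from $(\cT^c)^{\mathrm{op}}$ to abelian groups. It is a Grothendieck category, so it has injective hulls. We write $\Hom$ for $\Hom_{\cA}$. The functor $\cT\to\cA$ sending $X$ to $\hat X=\Hom_{\cT}(-,X)|_{\cT^c}$ is homological and preserves coproducts. By Yoneda, $M(c)=\Hom(\hat c,M)$ for $c\in\cT^c$.

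The subcategory $\Afp$ of finitely presented modules is closed in~$\cA$ under kernels, cokernels and extensions, hence under images; see \cite[Chap.\,5]{Nee01}. In particular, \emph{every submodule $N\subseteq\hunit$ is the sum of its finitely presented submodules}, since it is the sum of the images of the maps $\hat c\to N\subseteq\hunit$ with $c\in\cT^c$.
\end{Rec}

\begin{Rec}
\label{Rec:tensor}
Day convolution is a symmetric monoidal structure on~$\cA$, with unit~$\hunit$, which preserves colimits in each variable and restricts to~$\Afp$. For all $X,Y\in\cT$ we have $\widehat{X\otimes Y}\cong\hat X\otimes\hat Y$, and $\hat X$ is \emph{flat}: the functor $\hat X\otimes-$ is exact. See \cite[Prop.\,A.14]{BKS20} or \cite[Rem.\,2.4]{BKS19}.

A subcategory of an abelian category is \emph{Serre} if it is closed under subobjects, quotients and extensions. A Serre subcategory of~$\cA$ is \emph{localizing} if it is also closed under coproducts. Every module is a quotient of a coproduct of modules~$\hat c$ with $c\in\cT^c$. Hence a localizing subcategory stable under all $\hat c\otimes-$ is a $\otimes$-ideal. A $\otimes$-ideal is proper if and only if it does not contain~$\hunit$.
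\end{Rec}

\begin{Rec}
\label{Rec:primes}
A \emph{homological prime} is a maximal proper Serre $\otimes$-ideal $\cB$ of~$\Afp$, and $\SpchT$ is the set of these~\cite{Bal20a}. The map $\phi\colon\SpchT\to\SpcT$ is given by $\phi(\cB)=\{\,x\in\cT^c\mid\hat x\in\cB\,\}$. The usual support $\supp(x)$ of a compact object consists of the triangular primes not containing~$x$; see~\cite{Bal05}. Therefore
\begin{equation}
\label{eq:phi}
\phi^{-1}(\supp(x))=\SET{\cB\in\SpchT}{\hat x\notin\cB}.
\end{equation}
\end{Rec}

\section{The injective hull}
\label{sec:hull}

In this section we fix a homological prime~$\cB$.

\begin{Cons}
\label{Cons:I}
Let $J=J_{\cB}$ be the sum of all submodules of~$\hunit$ that belong to~$\cB$. Let $I=I_{\cB}$ be an injective hull of~$\hunit/J$ in~$\cA$ and let
\[
\pi\colon\hunit\longrightarrow I
\]
be the resulting map. So $\Ker\pi=J$, and every non-zero submodule of~$I$ has non-zero intersection with~$\Img\pi$.

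The sum defining~$J$ is directed, since the sum of two of its terms is a finitely presented quotient of their direct sum. Hence a finitely presented submodule of~$J$ lies in one of the terms, and so belongs to~$\cB$. In particular $J\neq\hunit$, that is, $\pi\neq0$.
\end{Cons}

\begin{Lem}
\label{Lem:B}
We have $\Hom(M,I)=0$ for every $M\in\cB$.
\end{Lem}

\begin{proof}
Suppose that $\alpha\colon M\to I$ is non-zero. Then $\Img\alpha\cap\Img\pi\neq0$, so by Yoneda there are $c\in\cT^c$ and maps $m\colon\hat c\to M$ and $f\colon\hat c\to\hunit$ with $\alpha m=\pi f\neq0$. Let $K=\Ker m$. Then $f(K)$ is a finitely presented submodule of~$J$, so it lies in~$\cB$. The finitely presented module $(\Img f)/f(K)$ is a quotient of $\hat c/K\cong\Img m\subseteq M$, so it lies in~$\cB$ too. Hence $\Img f\in\cB$. But then $\Img f\subseteq J$, which contradicts $\pi f\neq0$.
\end{proof}

The next lemma is the heart of the proof, and the one step of it that uses the maximality of~$\cB$.

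\begin{Lem}
\label{Lem:key}
Let $\cC$ be a proper localizing $\otimes$-ideal of~$\cA$ containing~$\cB$. Then $\cC\cap\Afp=\cB$, and $\Hom(M,I)=0$ for every $M\in\cC$.
\end{Lem}

\begin{proof}
The Serre $\otimes$-ideal $\cC\cap\Afp$ of~$\Afp$ contains~$\cB$ but not~$\hunit$, so it equals~$\cB$. Let $\alpha\colon M\to I$ with $M\in\cC$, and let $N=\pi^{-1}(\Img\alpha)\subseteq\hunit$. In the exact sequence
\[
0\longrightarrow J\longrightarrow N\overset{\pi}{\longrightarrow}\Img\alpha
\]
both $J$ and $\Img\alpha$ belong to~$\cC$, hence so does~$N$. Every finitely presented submodule of~$N$ thus lies in $\cC\cap\Afp=\cB$, and is contained in~$J$. By Recollection~\ref{Rec:modules} we get $N=J$. So $\Img\alpha\cap\Img\pi=\pi(N)=0$, and therefore $\alpha=0$.
\end{proof}

We shall apply it to the following ideals.

\begin{Lem}
\label{Lem:CY}
For every $Y\in\cT$, the subcategory
\[
\cC_Y:=\SET{M\in\cA}{\Hom(\hat c\otimes M\otimes\hat Y,I)=0\textrm{ for all }c\in\cT^c}
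\]
is a localizing $\otimes$-ideal of~$\cA$ containing~$\cB$.
\end{Lem}

\begin{proof}
As $\hat c$ and $\hat Y$ are flat and $I$ is injective, the functors $\Hom(\hat c\otimes-\otimes\hat Y,I)$ are exact. They also send coproducts to products. So $\cC_Y$ is localizing. It is stable under $\hat d\otimes-$ for $d\in\cT^c$, because $c\otimes d$ is compact, hence it is a $\otimes$-ideal. If $M\in\cB$ then $\hat c\otimes M\otimes\hat Y$ is a quotient of a coproduct of modules $\hat c\otimes M\otimes\hat y$ with $y\in\cT^c$. These lie in~$\cB$, so $M\in\cC_Y$ by Lemma~\ref{Lem:B}.
\end{proof}

\section{The support and its properties}
\label{sec:support}

\begin{Def}
\label{Def:Supp}
For $X\in\cT$ we set
\[
\Supp(X):=\SET{\cB\in\SpchT}{\Hom(\hat c\otimes\hat X,I_{\cB})\neq0\textrm{ for some }c\in\cT^c}.
\]
\end{Def}

We check (a)--(d) one prime at a time. For a fixed~$\cB$, the definitions give
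\begin{equation}
\label{eq:dictionary}
\cB\notin\Supp(X\otimes Y)\quad\Longleftrightarrow\quad\hat X\in\cC_Y.
\end{equation}

\begin{Prop}
\label{Prop:abc}
This support satisfies \textup{(a)}, \textup{(b)} and \textup{(c)} of Theorem~\ref{Thm:main}.
\end{Prop}

\begin{proof}
By~\eqref{eq:dictionary}, we have $\cB\notin\Supp(X)$ if and only if $\hat X\in\cC_{\unit}$. The ideal $\cC_{\unit}$ is proper because $\pi\neq0$. So $\cC_{\unit}\cap\Afp=\cB$ by Lemma~\ref{Lem:key}, which is~(a) in view of~\eqref{eq:phi}. Part~(b) holds because $\cC_{\unit}$ is closed under coproducts and direct summands. For~(c), we have $\Supp(\Sigma X)=\Supp(X)$ because $\Sigma^{\pm1}X\cong\Sigma^{\pm1}\unit\otimes X$ and $\cC_{\unit}$ is a $\otimes$-ideal. Finally, an exact triangle gives an exact sequence $\hat Y\to\hat Z\to\widehat{\Sigma X}$, whose middle term lies in~$\cC_{\unit}$ if the outer ones do.
\end{proof}

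\begin{Thm}
\label{Thm:TPF}
Any two objects $X,Y\in\cT$ satisfy
\[
\Supp(X\otimes Y)=\Supp(X)\cap\Supp(Y).
\]
\end{Thm}

\begin{proof}
We use~\eqref{eq:dictionary} throughout. If $\cB\notin\Supp(Y)$ then $\hunit\in\cC_Y$, so $\cC_Y=\cA$ and $\cB\notin\Supp(X\otimes Y)$. By symmetry, this proves the inclusion~$\subseteq$.

Now let $\cB\in\Supp(X)\cap\Supp(Y)$. Then $\cC_Y$ is proper, and some $\hat c\otimes\hat X$ has a non-zero map to~$I$. By Lemma~\ref{Lem:key}, this $\hat c\otimes\hat X$ is not in the $\otimes$-ideal~$\cC_Y$. Hence neither is~$\hat X$, which means that $\cB\in\Supp(X\otimes Y)$.
\end{proof}

\begin{Rem}
\label{Rem:max}
Let $\cC$ be a proper localizing $\otimes$-ideal containing~$\cB$. Applying Lemma~\ref{Lem:key} to the modules $\hat c\otimes M$ with $M\in\cC$, we get $\cC\subseteq\cC_{\unit}$. So $\cC_{\unit}$ is the largest such ideal. This is the ideal~$\cB'$ of \cite[Thm.\,3.11]{Bal20b}.
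\end{Rem}

\section{Comparison with residue fields}
\label{sec:compare}

It remains to see that Definition~\ref{Def:Supp} gives the same subsets as~\eqref{eq:Balmer}.

\begin{Rec}
\label{Rec:EB}
Let $\cB$ be a homological prime and let $\Loc(\cB)$ be the smallest localizing subcategory of~$\cA$ containing it. It is stable under all $\hat c\otimes-$, hence is a $\otimes$-ideal. The \emph{homological residue field} at~$\cB$ is the Grothendieck category $\cA/\Loc(\cB)$. The quotient functor~$Q$ is exact, has kernel~$\Loc(\cB)$, and has a right adjoint~$R$ whose counit $QR\to\mathrm{Id}$ is invertible~\cite[Chap.\,III]{Gab62}. Let $Q\hunit\rightarrowtail\bar E$ be an injective hull in the quotient. The module $R\bar E$ is injective, since $Q$ is exact.

By \cite[Thm.\,1.8 and Cor.\,1.9]{Kra00}, every injective module is isomorphic to~$\hat E$ for an object $E\in\cT$, unique up to isomorphism, and then $\Hom_{\cT}(X,E)\cong\Hom(\hat X,\hat E)$ for all $X\in\cT$. The object $\EB$ of \cite[Construction~3.1]{BKS19} and \cite[Construction~2.11]{Bal20b} is defined by $\hEB\cong R\bar E$.
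\end{Rec}

\begin{Prop}
\label{Prop:compare}
We have $\hEB\cong I_{\cB}$. Consequently, $\cB\in\Supp(X)$ if and only if $[X,\EB]\neq0$.
\end{Prop}

\begin{proof}
Let $\eta\colon\hunit\to R\bar E$ be adjoint to the hull $Q\hunit\rightarrowtail\bar E$, so that $Q\eta$ identifies with that hull. By adjunction, objects of $\Loc(\cB)$ have no non-zero map to~$R\bar E$. Hence $J\subseteq\Ker\eta$. Conversely, $\Ker\eta$ lies in $\Loc(\cB)\subseteq\cC_{\unit}$ because $Q\eta$ is a monomorphism, so $\pi$ vanishes on it. Thus $\Img\eta\cong\hunit/J$. If $N\subseteq R\bar E$ is non-zero then $N\notin\Loc(\cB)$, so $QN\neq0$ and $Q(N\cap\Img\eta)=QN\cap Q\hunit\neq0$. Therefore $R\bar E$ is an injective hull of~$\hunit/J$, as claimed. For $c\in\cT^c$ we now have
\[
\Hom_{\cT}(c,[X,\EB])\cong\Hom_{\cT}(c\otimes X,\EB)\cong\Hom(\hat c\otimes\hat X,I_{\cB}),
\]
and the second statement follows because $\cT^c$ generates~$\cT$.
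\end{proof}

This completes the proof of Theorem~\ref{Thm:main}.

We close with the complement on weak rings. A \emph{weak ring} is an object $W\in\cT$ with a map $u\colon\unit\to W$ such that $W\otimes u$ is a split monomorphism. The idea of looking at the kernel of the unit map is taken from~\cite{Bal20a} and \cite[Prop.\,3.5]{Bal20b}.

\begin{Thm}[{Balmer \cite[Thm.\,1.8]{Bal20b}}]
\label{Thm:rings}
Let $W$ be a weak ring. A homological prime $\cB$ lies in $\Supp(W)$ if and only if $\hat W$ is non-zero in $\cA/\Loc(\cB)$. Moreover, $\Supp(W)$ is non-empty unless $W=0$.
\end{Thm}

\begin{proof}
Let $K=\Ker(\hat u\colon\hunit\to\hat W)$. As $\hat W$ is flat and $\hat W\otimes\hat u$ is a monomorphism, $\hat W\otimes M=0$ for every submodule $M\subseteq K$. Note that
\begin{equation}
\label{eq:K}
K\subseteq J_{\cB}\quad\Longrightarrow\quad\cB\in\Supp(W),
\end{equation}
for then $\pi$ induces a non-zero map $\hunit/K\to I_{\cB}$, which extends to~$\hat W$ by injectivity.

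If $\hat W\in\Loc(\cB)$ then $\hat W\in\cC_{\unit}$, so $\cB\notin\Supp(W)$. Conversely, let $\cB\notin\Supp(W)$. By~\eqref{eq:K}, some finitely presented $M\subseteq K$ is not in~$\cB$. The modules $N\in\Afp$ with $\hat W\otimes N\in\Loc(\cB)$ form a Serre $\otimes$-ideal containing $\cB$ and~$M$. It must contain~$\hunit$, so $\hat W\in\Loc(\cB)$.

Finally, let $W\neq0$. Then the modules $N\in\Afp$ with $\hat W\otimes N=0$ form a proper Serre $\otimes$-ideal, which Zorn's lemma places inside a homological prime~$\cB$. All finitely presented submodules of~$K$ lie in~$\cB$. So $K\subseteq J_{\cB}$, and $\cB\in\Supp(W)$ by~\eqref{eq:K}.
\end{proof}

\begin{thebibliography}{BCHSZ26}

\bibitem[Bal05]{Bal05}
P.~Balmer, \emph{The spectrum of prime ideals in tensor triangulated categories}, J. Reine Angew. Math. \textbf{588} (2005), 149--168.

\bibitem[Bal20a]{Bal20a}
P.~Balmer, \emph{Nilpotence theorems via homological residue fields}, Tunis. J. Math. \textbf{2} (2020), 359--378.

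\bibitem[Bal20b]{Bal20b}
P.~Balmer, \emph{Homological support of big objects in tensor-triangulated categories}, J. \'Ec. polytech. Math. \textbf{7} (2020), 1069--1088. Numbering as in arXiv:2001.00284, January 2020.

\bibitem[BF11]{BF11}
P.~Balmer and G.~Favi, \emph{Generalized tensor idempotents and the telescope conjecture}, Proc. Lond. Math. Soc. (3) \textbf{102} (2011), 1161--1185.

\bibitem[BKS19]{BKS19}
P.~Balmer, H.~Krause and G.~Stevenson, \emph{Tensor-triangular fields: ruminations}, Selecta Math. (N.S.) \textbf{25} (2019), Paper No.~13.

\bibitem[BKS20]{BKS20}
P.~Balmer, H.~Krause and G.~Stevenson, \emph{The frame of smashing tensor-ideals}, Math. Proc. Cambridge Philos. Soc. \textbf{168} (2020), 323--343.

\bibitem[BCHSZ26]{BCHSZ26}
T.~Barthel, N.~Castellana, D.~Heard, B.~Sanders and C.~Zou, \emph{Local Bousfield classes via homological support}, arXiv:2608.26876.

\bibitem[BHSZ24]{BHSZ24}
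T.~Barthel, D.~Heard, B.~Sanders and C.~Zou, \emph{Homological stratification and descent}, arXiv:2412.13956.

\bibitem[BW23]{BW23}
I.~Bird and J.~Williamson, \emph{The homological spectrum via definable subcategories}, arXiv:2304.05179.

\bibitem[Gab62]{Gab62}
P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962), 323--448.

\bibitem[Her97]{Her97}
I.~Herzog, \emph{The Ziegler spectrum of a locally coherent Grothendieck category}, Proc. London Math. Soc. (3) \textbf{74} (1997), 503--558.

\bibitem[Kra97]{Kra97}
H.~Krause, \emph{The spectrum of a locally coherent category}, J. Pure Appl. Algebra \textbf{114} (1997), 259--271.

\bibitem[Kra00]{Kra00}
H.~Krause, \emph{Smashing subcategories and the telescope conjecture -- an algebraic approach}, Invent. Math. \textbf{139} (2000), 99--133.

\bibitem[Nee01]{Nee01}
A.~Neeman, \emph{Triangulated categories}, Ann. of Math. Stud. \textbf{148}, Princeton University Press, 2001.

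\bibitem[Ste75]{Ste75}
B.~Stenstr\"om, \emph{Rings of quotients}, Grundlehren Math. Wiss. \textbf{217}, Springer, 1975.

\end{thebibliography}

\end{document}
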